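\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Products of cycles on a cubic hypersurface]{Products of cycles on a cubic hypersurface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaz proved that on a smooth cubic hypersurface the product of two rational Chow classes of positive codimension is a multiple of a power of the hyperplane class. We deduce this directly from the projective bundle formula for the universal line and the vanishing of one top Chern class.
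\end{abstract}

\maketitle

\section{Introduction}

\noindent Write $A^{*}(X)$ for the rational Chow ring of a smooth complex projective variety $X$. The multiplication in this ring can be simple even when the groups themselves are out of reach. On an Abelian variety it respects a second grading, found by Beauville \cite{B}. On a $K3$ surface, Beauville and Voisin \cite{BV} showed that all products of two divisors are proportional. For cubic hypersurfaces there is the following result of Diaz \cite[Theorem 1.1]{D}, of which this note gives a short proof.

\begin{Thm}\label{main}
Let $X\subset\PP^{n+1}_{\C}$ be a smooth cubic hypersurface with hyperplane class $h$. For all $i,j>0$,
\[
\operatorname{Im}\bigl(A^{i}(X)\otimes A^{j}(X)\xrightarrow{\ \cdot\ }A^{i+j}(X)\bigr)=\Q\cdot h^{i+j}.
\]
In particular, the image has rank $1$ whenever $i+j\le n$.\footnote{For $i+j>n$ the target is zero.}
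\end{Thm}

\noindent Earlier approaches go through an identity for the small diagonal in $X^{3}$, as in \cite{BV} and in the work of Voisin \cite{V2} and Fu \cite{Fu} on Calabi--Yau varieties. Diaz first proves that identity in cohomology. He then lifts it to rational equivalence by showing that tautological subrings of $A^{*}(F)$, $A^{*}(F\times X)$ and $A^{*}(X^{[2]}\times X)$ inject into cohomology, where $F$ is the Fano variety of lines. This uses the universal family of cubics and the motivic form of the Galkin--Shinder relation. Fu, Laterveer and Vial \cite{FLV} obtain the identity, in the form of a multiplicative Chow--K\"unneth decomposition, from the Franchetta property for $F\times F$. A recent preprint of Xu \cite{X} states that such a decomposition exists for every smooth Fano or Calabi--Yau hypersurface. We neither use nor recover that more general result.

Our method is to pull the two cycles back to the universal line $P$ and compute modulo $h$. Let $g$ be the Pl\"ucker class. Modulo $h$, each of the two cycles becomes divisible by $g$ (Lemma \ref{div}). The map $P\to X$ has relative dimension $n-3$, so their product is recovered by multiplying by $g^{n-3}$ and pushing forward. This makes $n-1$ factors of $g$ in all, and the smoothness of $X$ forces $g^{n-1}$ to vanish modulo $h$ (Proposition \ref{gauss}). So the product is divisible by $h$, which on a hypersurface is enough. The argument involves no cohomology, motives, families of cubics or cycles on powers of $X$. Apart from basic intersection theory \cite{F}, it uses only the classical description of $F$ recalled below and, for $n=2$, the rationality of cubic surfaces.

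Several of the ingredients are known. Lemmas \ref{cover} and \ref{hyp} are standard. Lemma \ref{div} is the Chow version of a computation with primitive cohomology that goes back to Beauville and Donagi \cite{BD}; see also \cite[Lemma 2.6]{D}. The relation in Proposition \ref{gauss} is due to Diaz \cite[Proposition 2.1]{D}, and to Voisin \cite{V1} for $n=4$. Diaz derives it from his injectivity theorem for $F$. We read it off instead from the Gauss map along a line, a tool of Clemens and Griffiths \cite{CG}. What this note adds is that derivation, together with the observation that the relation implies Theorem \ref{main} at once.

\section{Preliminaries}

\subsection*{Conventions and Notation}
Varieties are defined over $\C$, and Chow groups have rational coefficients. In this section $n\ge3$. We use the following notation:
\begin{itemize}
\item $V=\C^{n+2}$, and $\iota\colon X\hookrightarrow\PP(V)$, the smooth hypersurface defined by a cubic form $f$;
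\item $F$, the variety of lines on $X$, which is smooth, projective and connected of dimension $2n-4$ \cite[Corollary 1.12 and Theorem 1.16]{AK};
\item $0\to\cS\to V\otimes\cO_{F}\to\cQ\to0$, the tautological sequence, with $\cS$ of rank $2$ and $\cQ$ of rank $n$;
\item $g=c_{1}(\cS^{\vee})$, the Pl\"ucker class, and $c=c_{2}(\cS^{\vee})$;
\item $P=\PP(\cS)=\{(\ell,x)\in F\times X: x\in\ell\}$, with projections $p\colon P\to F$ and $q\colon P\to X$.
\end{itemize}
We omit $p^{*}$ when pulling back classes, and we also write $h$ for $q^{*}h=c_{1}(\cO_{P}(1))$.

\subsection{The universal line}
The projective bundle formula \cite[Theorem 3.3 and Remark 3.2.4]{F} says that $A^{*}(P)$ is a free $A^{*}(F)$-module with basis $1,h$, and that
\begin{equation}\label{pb}
h^{2}=gh-c\quad\text{in }A^{2}(P).
\end{equation}

\begin{Lem}\label{cover}
$q_{*}(g^{n-3})=m[X]$ for some $m>0$.
\end{Lem}
\begin{proof}
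Given $x\in X$, choose coordinates with $x=[1:0:\dots:0]$ and write $f=x_{0}^{2}f_{1}+x_{0}f_{2}+f_{3}$, where $f_{k}$ is a form of degree $k$ in the other variables. The lines on $X$ through $x$ are the points of $\{f_{1}=f_{2}=f_{3}=0\}\subset\PP^{n}$, which is non-empty because $n\ge3$. So $q$ is surjective, and its general fiber has dimension $\dim P-n=n-3$. Hence $q_{*}(g^{n-3})=m[X]$, where $m$ is the degree of $g^{n-3}$ on a general fiber. This degree is positive, since $p$ embeds the fiber in $F$ and $g$ is ample on $F$.
\end{proof}

\subsection{Multiplication by the hyperplane class}

\begin{Lem}\label{hyp}
$h\cdot A^{k}(X)=\Q\cdot h^{k+1}$ for all $k\ge0$.
\end{Lem}
\begin{proof}
For $\alpha\in A^{k}(X)$, the self-intersection formula \cite[Corollary 6.3]{F} gives $3h\alpha=\iota^{*}\iota_{*}\alpha$. This lies in $\iota^{*}A^{k+1}(\PP^{n+1})=\Q\cdot h^{k+1}$.
\end{proof}

\begin{Lem}\label{div}
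If $\alpha\in A^{k}(X)$ and $h\alpha=0$, then $q^{*}\alpha=(h-g)a$ for some $a\in A^{k-1}(F)$.
\end{Lem}
\begin{proof}
Write $q^{*}\alpha=u+ah$ with $u\in A^{k}(F)$ and $a\in A^{k-1}(F)$. By (\ref{pb}),
\[
0=h\cdot q^{*}\alpha=-ca+(u+ga)h.
\]
The coefficient of $h$ must vanish, so $u=-ga$.
\end{proof}

\subsection{A relation from the Gauss map}

\begin{Prop}\label{gauss}
The class $g^{n-1}$ is divisible by $c$ in $A^{*}(F)$, and hence by $h$ in $A^{*}(P)$.
\end{Prop}
\begin{proof}
Let $(\ell,[v])\in P$. The linear form $df_{v}\in V^{\vee}$ is non-zero because $X$ is smooth. It vanishes on the subspace $\cS_{\ell}\subset V$, because $v\in\cS_{\ell}$ and $f$ is identically zero on $\cS_{\ell}$. Since $df_{v}$ is quadratic in $v$, it defines a nowhere vanishing section of the rank $n$ bundle $p^{*}\cQ^{\vee}\otimes\cO_{P}(2)$. The top Chern class of this bundle is therefore zero:
\begin{equation}\label{top}
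\sum_{k=0}^{n}c_{n-k}(\cQ^{\vee})\,(2h)^{k}=0\quad\text{in }A^{n}(P).
\end{equation}
Now pass to $A^{*}(P)/(c)$, which is free over $A^{*}(F)/(c)$ with basis $1,h$. In this ring $h^{k}=g^{k-1}h$ for $k\ge1$, by (\ref{pb}). Also $c_{k}(\cQ^{\vee})=(-g)^{k}$ there, since the total Chern class of $\cQ^{\vee}$ is $(1+g+c)^{-1}$. So (\ref{top}) becomes
\[
(-g)^{n}+Ng^{n-1}h=0,\qquad N=\sum_{k=1}^{n}(-1)^{n-k}2^{k}.
\]
We have $N\ne0$, as $N\equiv2\pmod 4$. Taking the coefficient of $h$ gives $g^{n-1}=0$ in $A^{*}(F)/(c)$. Finally, $c=h(g-h)$ in $A^{*}(P)$ by (\ref{pb}).
\end{proof}

\begin{Rem}
Without reducing modulo $c$, the coefficient of $h$ in (\ref{top}) gives the relation explicitly. For $n=3$ it is $3g^{2}=5c$, in agreement with the classical numbers $\deg g^{2}=45$ and $\deg c=27$. For $n=4$ it is Voisin's relation $5g^{3}=12gc$.
\end{Rem}

\section{Proof of Theorem \ref{main}}

\noindent The image contains $h^{i}\cdot h^{j}$, so we must show that $\alpha\beta\in\Q\cdot h^{i+j}$ for all $\alpha\in A^{i}(X)$ and $\beta\in A^{j}(X)$. If $n\le2$, then $A^{i+j}(X)=0$ unless $n=2$ and $i=j=1$. In that case $X$ is a rational surface, so $A^{2}(X)=\Q\cdot h^{2}$. Assume now that $n\ge3$.

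By Lemma \ref{hyp}, we can subtract a multiple of $h^{i}$ from $\alpha$ and a multiple of $h^{j}$ from $\beta$ so that $h\alpha=h\beta=0$. Since $i,j>0$, this changes $\alpha\beta$ by an element of $h\cdot A^{i+j-1}(X)=\Q\cdot h^{i+j}$. Lemma \ref{div} then gives $q^{*}\alpha=(h-g)a$ and $q^{*}\beta=(h-g)b$. By Proposition \ref{gauss},
\begin{equation}\label{key}
g^{n-3}\cdot q^{*}(\alpha\beta)=g^{n-3}(h-g)^{2}ab\equiv g^{n-1}ab\equiv0\pmod{h\cdot A^{*}(P)}.
\end{equation}
Write the left side as $h\gamma$ with $\gamma\in A^{n+i+j-4}(P)$, and apply $q_{*}$. The projection formula and Lemmas \ref{cover} and \ref{hyp} give
\[
m\,\alpha\beta=h\cdot q_{*}\gamma\in\Q\cdot h^{i+j}.
\]
As $m\neq0$, this proves the theorem. \qed

\subsection*{A complement on the small diagonal}
The identity from which Diaz deduces the theorem \cite[Corollary 4.1]{D} was not needed above, but it follows from the same argument run with parameters. On a power of $X$, let $h_{r}$ be the pull-back of $h$ from the $r$-th factor. For $Z\in A^{*}(X^{2})$, put $Z_{rs}=\pr_{rs}^{*}Z\in A^{*}(X^{3})$. Let $\Delta$ be the class of the diagonal, so that $\delta=\Delta_{13}\Delta_{23}$ is the class of the small diagonal.

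\begin{Prop}
For $n\ge3$, the class
\[
\delta-\tfrac13\bigl(\Delta_{12}h_{3}^{n}+\Delta_{13}h_{2}^{n}+\Delta_{23}h_{1}^{n}\bigr)\in A^{2n}(X^{3})
\]
is a polynomial in $h_{1},h_{2},h_{3}$.
\end{Prop}
\begin{proof}
Let $T$ be a smooth projective variety, and let $w=hz$ with $z\in A^{*}(T\times X)$. As in Lemma \ref{hyp}, $3w=(\id\times\iota)^{*}(\id\times\iota)_{*}z$. Expand $(\id\times\iota)_{*}z\in A^{*}(T\times\PP^{n+1})$ in powers of the hyperplane class. The coefficient of the $k$-th power is $\pr_{T*}(zh^{n+1-k})$. Since $h^{n+1}=0$, we get
\begin{equation}\label{param}
w=\frac13\sum_{k=1}^{n}\pr_{T*}(wh^{n-k})\times h^{k}.
\end{equation}
Set $D=\Delta-\frac13\sum_{k=0}^{n}h_{1}^{n-k}h_{2}^{k}\in A^{n}(X^{2})$. Then $\pr_{1*}D=0$, and (\ref{param}) with $T=X$ and $w=h_{2}\Delta$ says that $h_{2}D=0$.

Now take $T=X^{2}$ and $w=D_{13}D_{23}$. Both factors are killed by $h_{3}$. The proof of Lemma \ref{div} and the computation (\ref{key}) apply unchanged to the $\PP^{1}$-bundle $T\times P\to T\times F$. Pushing forward by $\id\times q$ shows that $w$ is divisible by $h_{3}$. So (\ref{param}) applies, and as $h_{3}w=0$ it reads $w=\frac13\pr_{12*}(w)\times h^{n}$. On the other hand, $h_{3}D_{13}=0$ gives $w=D_{13}(\Delta_{23}-\frac13h_{2}^{n})$. Together with $\pr_{1*}D=0$, this yields $\pr_{12*}w=D$. Hence
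\[
D_{13}\Delta_{23}=\tfrac13\bigl(D_{12}h_{3}^{n}+D_{13}h_{2}^{n}\bigr).
\]
Modulo polynomials in $h_{1},h_{2},h_{3}$, the right side is $\frac13(\Delta_{12}h_{3}^{n}+\Delta_{13}h_{2}^{n})$. The left side is $\delta-\frac13\Delta_{23}h_{1}^{n}$ modulo such polynomials, because $h_{3}D_{23}=0$ shows that $h_{3}\Delta_{23}$ is one.
\end{proof}

\end{document}
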